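\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\bz}{\hat 0}
\newcommand{\bo}{\hat 1}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\UU}{\mathcal U}
\newcommand{\YY}{\mathcal Y}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\csm}{csm}
\DeclareMathOperator{\inv}{inv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:min}}
\newtheorem*{thmB}{Theorem \ref{thm:beta}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Flag $h$-numbers and beta invariants of geometric lattices}
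\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that among all choices of $j$ ranks in a geometric lattice, the lowest $j$ ranks give the rank-selected subposet with the smallest M\"obius number. For $j=1$ this is the theorem of de Bruijn--Erd\H os, Basterfield--Kelly and Greene that no proper nonzero rank has fewer flats than rank one. We also prove that the beta invariants of the upper intervals of length $k$ add up to at least as much as those of the lower intervals of length $k$, and we apply this to Chern--Schwartz--MacPherson cycles of matroids. Both results come from one correspondence between complete flags, which is invertible and can be made doubly stochastic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The flag $h$-vector of a geometric lattice $L$ of rank $r$ assigns a number $h_T(L)$ to each set of ranks $T\subseteq\{1,\dots,r-1\}$. It is the absolute value of the M\"obius number of the subposet formed by the flats with rank in $T$, and also the top Betti number of this subposet \cite{Bj80}. If $W_k$ denotes the number of flats of rank $k$, then $h_{\{k\}}=W_k-1$. The numbers $h_{\{1,\dots,j\}}$ are the unsigned coefficients of the reduced characteristic polynomial.

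The comparison of flag $h$-numbers with one another has a long history when $|T|=1$. De Bruijn and Erd\H os proved $W_1\le W_2$ in rank three \cite{dBE}. Following work of Motzkin \cite{Motzkin}, the inequality $W_1\le W_k$ for $1\le k\le r-1$ was obtained in \cite{BK} and \cite{Greene}. Dowling and Wilson conjectured that $W_i\le W_k$ whenever $i\le k\le r-i$ \cite{DW74,DW75}, and this was proved by Hodge theory in \cite{HW} and \cite{BHMPW}. For larger sets of ranks, Nyman and Swartz derived inequalities $h_S\le h_T$ from the weak order on permutations \cite{NS}. Their method does not reach the inequality $W_1\le W_{r-1}$; see Remark \ref{rem:NS}.

In this paper we determine the smallest flag $h$-number with a given number of ranks.

\begin{thmA}
Let $L$ be a geometric lattice of rank $r$, and let $T\subseteq\{1,\dots,r-1\}$ have $j$ elements. Then
$$h_{\{1,\dots,j\}}(L)\le h_T(L).$$
Equality holds if $L$ is modular and $T=\{r-j,\dots,r-1\}$.
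\end{thmA}

The case $j=1$ is the inequality $W_1\le W_k$. Taking $T$ to be the top $j$ ranks shows that the reduced characteristic polynomial of $L$ is dominated, coefficient by coefficient, by that of the order dual of $L$. For this $T$ we give an explicit equivariant injection of homology groups in Corollary \ref{cor:dual}.

In Section \ref{sec:beta} we compare the two ends of $L$ by means of Crapo's beta invariant. For a geometric lattice $N$ of rank $n\ge1$ with characteristic polynomial $\chi_N$, put
$$\tau(N;x)=(-1)^n\,\frac{\chi_N(1-x)}{x}.$$
This polynomial takes the value $\beta(N)$ at $x=0$ and the value $|\mu_N(\bz,\bo)|$ at $x=1$.

\begin{thmB}
Let $L$ be a geometric lattice of rank $r$, let $1\le k\le r-1$ and let $0\le x\le 1$. Then
$$\sum_{\rk F=k}\tau([\bz,F];x)\ \le\sum_{\rk G=r-k}\tau([G,\bo];x).$$
Equality holds if $L$ is modular. If $x>0$ and $k\le r-2$, it holds only if $L$ is modular.
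\end{thmB}

For $k=1$ this is again $W_1\le W_{r-1}$. At $x=0$ it is a statement about the weights of the Chern--Schwartz--MacPherson (CSM) cycles of \cite{LRS}; see Corollary \ref{cor:csm}. In rank three it is the inequality behind Mannino's bound $\bar c_1^{\,2}\le3\bar c_2$ for the Chern numbers of a matroid \cite{Mannino}.

One further case was known. For $k=r-1\ge 2$ and $x=1$, the difference between the two sides in Theorem \ref{thm:beta} equals $h_{\{2,\dots,r-1\}}-h_{\{1,\dots,r-2\}}$. This is the linear coefficient of the inverse Kazhdan--Lusztig polynomial \cite{GX,Vecchi}, which is nonnegative by \cite{BHMPW}. Our proofs use no Hodge theory. We have not found either theorem in the literature, as a result or as a conjecture. They do not describe all inequalities between flag $h$-numbers, and Question \ref{q:window} records a natural case that we leave open.

The common tool, set up in Section \ref{sec:crossing}, is a correspondence which exchanges the bottom $k$ steps of a complete flag with its top $r-k$ steps. It factors into operators that change one flat at a time. For projective geometries these are the classical generators of the Iwahori--Hecke algebra \cite{Iwahori}, and the resulting galleries in arbitrary geometric lattices are studied in \cite{HM}. We only use that each factor is invertible and can be scaled to a doubly stochastic matrix. Invertibility gives the injectivity of a Radon transform on flags, in the spirit of \cite{DW75,Kung}, and leads to Theorem \ref{thm:min} in Section \ref{sec:min}. The stochastic version gives a double counting argument of the kind used in \cite{Motzkin,BK}, and leads to Theorem \ref{thm:beta}.

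\section{Preliminaries}

\subsection{Geometric lattices}
Throughout, $L$ is a finite geometric lattice of rank $r$, that is, the lattice of flats of a matroid. We refer to \cite{Oxley} for background. We write $[j]=\{1,\dots,j\}$, and $X\lessdot Y$ when $Y$ covers $X$. Intervals and truncations of $L$ are again geometric lattices, and each interval of length two has at least two interior elements. The lattice $L$ is modular if and only if every flat of rank $2$ has nonzero meet with every flat of rank $r-1$.

We abbreviate $\mu(Y):=|\mu(\bz,Y)|$, which is a positive integer. By Weisner's theorem \cite[Sections 3.9 and 3.10]{EC1}, every atom $p\le Y$ satisfies
\begin{equation}\label{eq:weisner}
\sum_{X\lessdot Y,\ p\not\le X}\mu(X)=\mu(Y).
\end{equation}

Two flats $F$ and $G$ are \textbf{complementary} if $F\vee G=\bo$ and $\rk F+\rk G=r$. Submodularity then gives $\rk(X\vee Y)=\rk X+\rk Y$ for all $X\le F$ and $Y\le G$. Consequently
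\begin{equation}\label{eq:embed}
[\bz,F]\longrightarrow[G,\bo],\qquad X\longmapsto X\vee G,
\end{equation}
is an \textbf{embedding}, by which we mean an injective map between lattices of the same rank that preserves joins and ranks. It is an isomorphism when $L$ is modular.

\subsection{Rank-selected homology}
A \textbf{flag of type} $T\subseteq[r-1]$ is a chain containing one flat of each rank in $T$ and no other flats. A \textbf{complete flag} $\CC$ is a maximal chain $\bz=C_0\lessdot C_1\lessdot\dots\lessdot C_r=\bo$. If $f_T$ counts the flags of type $T$, then
$$h_T=h_T(L):=\sum_{S\subseteq T}(-1)^{|T\setminus S|}f_S.$$

Let $V_T$ be the $\Q$-vector space with basis the flags of type $T$. For $t\in T$, let $\partial_t\colon V_T\to V_{T\setminus\{t\}}$ forget the flat of rank $t$. The space of \textbf{cycles}
$$Z_T:=\bigcap_{t\in T}\ker\partial_t$$
is the top reduced homology of the subposet of flats with rank in $T$. This subposet is shellable \cite{Bj80}, and therefore $\dim Z_T=h_T$.

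\begin{defi}\label{def:cycle}
Let $X$ be a flat of rank $d$, let $1\le k\le r-1-d$, and let $I=(p_0,\dots,p_k)$ be a sequence of atoms, none of them below $X$. We set
$$c_X(I):=\sum_{\pi}\sgn(\pi)\,\bigl(X\vee p_{\pi(0)},\ \ X\vee p_{\pi(0)}\vee p_{\pi(1)},\ \dots,\ \ X\vee p_{\pi(0)}\vee\dots\vee p_{\pi(k-1)}\bigr),$$
where $\pi$ runs over the permutations of $\{0,\dots,k\}$ and terms with a repeated flat are dropped. We write $c(I)$ for $c_{\bz}(I)$.
\end{defi}

The order complex of the poset $\mathcal B_k$ of nonempty proper subsets of $\{0,\dots,k\}$ is a sphere of dimension $k-1$. The chain $c_X(I)$ is the image of its fundamental cycle under the map $A\mapsto X\vee\bigvee_{s\in A}p_s$. In particular it lies in $Z_{\{d+1,\dots,d+k\}}$.

\begin{lemma}\label{lem:cycles}
The cycles of Definition \ref{def:cycle} have the following properties.
\begin{enumerate}
\item The space $Z_{[k]}$ is spanned by the cycles $c(I)$.
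\item If $\rk(X\vee p_0\vee\dots\vee p_k)\le d+k$, then $c_X(I)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Bj\"orner showed that the homology of a geometric lattice has a basis consisting of such cycles, indexed by its no-broken-circuit bases \cite{Bj82}. Applying this to the truncation of $L$ of rank $k+1$ gives (1).

In (2), the cycle is supported on a cone with apex $X\vee p_0\vee\dots\vee p_k$ inside the poset of flats with ranks $d+1,\dots,d+k$. It is thus a boundary. It also has top dimension in that poset, so it vanishes.
\end{proof}

\subsection{Examples}

\begin{exa}[{\em Projective geometries}]\label{ex:PG}
For the lattice of subspaces of $\mathbb F_q^r$ one has $h_T=\sum q^{\inv(\pi)}$, where the sum is over the set $D(T)$ of permutations of $[r]$ with descent set $T$ \cite[Section 3.13]{EC1}. The lattice is self-dual, so $h_{[j]}=h_{\{r-j,\dots,r-1\}}$.
\end{exa}

\begin{exa}[{\em Uniform matroids}]
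For the uniform matroid $U_{r,n}$, the number $h_T$ is a polynomial in $n$ of degree $\max T$. For large $n$, the set $[j]$ is therefore the only minimiser of $h_T$ among sets of size $j$. No other set can take the place of $[j]$ in Theorem \ref{thm:min}.
\end{exa}

\begin{rem}\label{rem:NS}
The inequalities $h_S\le h_T$ of \cite{NS} come from injections $D(S)\to D(T)$ that send each permutation to one weakly above it in the weak order. If $h_S=h_T$ in Example \ref{ex:PG}, then such an injection preserves the number of inversions, so it is the identity. Hence $h_{[j]}\le h_{\{r-j,\dots,r-1\}}$ is not of this kind for any $1\le j\le r-2$.
\end{rem}

\section{Crossing flags}\label{sec:crossing}

In this section we construct the correspondence used in both main theorems. We fix $k$ with $1\le k\le r-1$.

\begin{defi}
A pair $(\CC,\CC')$ of complete flags is \textbf{$k$-crossing} if
$$C'_{r-k+i}=C'_{r-k}\vee C_i\quad(0\le i\le k)\qquad\text{and}\qquad C_{k+j}=C_k\vee C'_j\quad(0\le j\le r-k).$$
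\end{defi}

In a $k$-crossing pair the flats $C_k$ and $C'_{r-k}$ are complementary. Conversely, two complementary flats of ranks $k$ and $r-k$, together with a maximal chain below each of them, determine a unique $k$-crossing pair.

\begin{prop}\label{prop:crossing}
Let $K$ be the square matrix, indexed by complete flags, in which $K(\CC',\CC)$ is $1$ if $(\CC,\CC')$ is $k$-crossing and $0$ otherwise.
\begin{enumerate}
\item The matrix $K$ is invertible over $\Q$.
\item There is a doubly stochastic matrix $P$ whose positive entries are in the same positions as those of $K$.
\end{enumerate}
\end{prop}

\begin{proof}
For $n\in[r-1]$, let $T_n$ be the $0/1$ matrix recording the pairs of complete flags that differ in rank $n$ and nowhere else. It is block diagonal, with one block for each flag of type $[r-1]\setminus\{n\}$. Each block is an all-ones matrix minus the identity, of some size $a\ge2$. Its eigenvalues are $a-1$ and $-1$, so $T_n$ is invertible. Dividing each block by $a-1$ gives a doubly stochastic matrix $P_n$ with the same support.

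Put $N=k(r-k)$. Choose monotone lattice paths $\gamma_0,\dots,\gamma_N$ from $(0,0)$ to $(k,r-k)$ such that $\gamma_0$ passes through $(k,0)$, the path $\gamma_N$ passes through $(0,r-k)$, and $\gamma_s$ arises from $\gamma_{s-1}$ by replacing one corner $(i+1,j)$ with $(i,j+1)$. Let $n_s=i+j+1$ for this corner. We claim that
\begin{equation}\label{eq:factor}
K=T_{n_N}\cdots T_{n_1}.
\end{equation}

The $(\CC',\CC)$ entry of the product counts sequences of complete flags $\CC=\CC^0,\dots,\CC^N=\CC'$ in which $\CC^{s-1}$ and $\CC^s$ differ exactly in rank $n_s$. Write the flats of $\CC^s$ along $\gamma_s$. This attaches a flat $X_{i,j}$ of rank $i+j$ to each lattice point of the rectangle. In every unit square, $X_{i+1,j}$ and $X_{i,j+1}$ are distinct and are covered by $X_{i+1,j+1}$, so their join is $X_{i+1,j+1}$. By induction,
$$X_{i,j}=X_{i,0}\vee X_{0,j}=C_i\vee C'_j.$$
Thus the sequence is determined by its two ends, and these form a $k$-crossing pair.

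Conversely, for a $k$-crossing pair the flat $C_i\vee C'_j$ has rank $i+j$. The flats $C_{i+1}\vee C'_j$ and $C_i\vee C'_{j+1}$ are distinct, because their join has larger rank. So these flats define a sequence as above, which proves \eqref{eq:factor}. Part (1) follows, and (2) holds with $P=P_{n_N}\cdots P_{n_1}$.
\end{proof}

\begin{defi}
The \textbf{Radon transform} $R\colon V_{[k]}\to V_{\{r-k,\dots,r-1\}}$ is given by
$$R(F_1,\dots,F_k)=\sum_Y\,(Y,\ Y\vee F_1,\ \dots,\ Y\vee F_{k-1}),$$
where $Y$ runs over the flats complementary to $F_k$.
\end{defi}

\begin{cor}\label{cor:radon}
The map $R$ is injective.
\end{cor}

\begin{proof}
For $z\in V_{[k]}$, let $\tilde z(\CC)$ be the coefficient of $(C_1,\dots,C_k)$ in $z$. Fix a complete flag $\CC'$. The flags $\CC$ for which $(\CC,\CC')$ is $k$-crossing correspond bijectively to the flags $(F_1,\dots,F_k)$ with $C'_{r-k}\vee F_i=C'_{r-k+i}$ for all $i$. Hence $(K\tilde z)(\CC')$ is the coefficient of $(C'_{r-k},\dots,C'_{r-1})$ in $Rz$. If $Rz=0$, then $\tilde z=0$ by Proposition \ref{prop:crossing}, and so $z=0$.
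\end{proof}

\section{The smallest flag $h$-number}\label{sec:min}

The goal of this section is the following theorem.

\begin{thm}\label{thm:min}
Let $L$ be a geometric lattice of rank $r$, and let $T\subseteq[r-1]$ have $j$ elements. Then $h_{[j]}(L)\le h_T(L)$. Equality holds if $L$ is modular and $T=\{r-j,\dots,r-1\}$.
\end{thm}

The transform $R$ does not take cycles to cycles. We will see that it does so after weighting by the M\"obius function, and that the weighted transform is then a linear combination of maps induced by order-preserving maps of $L$. The second fact lets us apply it to the upper part of a flag while the lower part stays fixed.

\subsection{Raising ranks along a complete flag}
Fix an integer $d\ge1$.

\begin{defi}
Let $\YY$ be a complete flag and let $F$ be a flat of rank at most $r-d$. We set
$$\varphi_\YY(F):=F\vee Y_s,$$
where $s$ is the least index with $\rk(F\vee Y_s)=\rk F+d$.
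\end{defi}

Such an index exists, because $\rk(F\vee Y_s)$ climbs from $\rk F$ to $r$ in steps of size at most one. If $F\le F'$, then $\rk(F'\vee Y_s)-\rk F'\le\rk(F\vee Y_s)-\rk F$ by submodularity. The index for $F'$ is therefore at least the index for $F$, and $\varphi_\YY$ is order-preserving. For $U\subseteq[r-1-d]$ it induces a linear map $V_U\to V_{U+d}$, which we also call $\varphi_\YY$, and we have $\partial_{t+d}\,\varphi_\YY=\varphi_\YY\,\partial_t$ for $t\in U$.

\begin{lemma}\label{lem:image}
Let $k\ge1$ and $k+d\le r-1$. Let $\YY$ be a complete flag, put $X=Y_d$, and let $g$ be an atom with $Y_{d+1}=X\vee g$. Given a sequence $I=(p_0,\dots,p_k)$ of atoms, let $I^X=(p'_0,\dots,p'_k)$ be obtained by replacing every entry below $X$ with $g$. Then
$$\varphi_\YY(c(I))=c_X(I^X).$$
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the poset of flats strictly above $X$ with rank at most $d+k$. For $A\in\mathcal B_k$ put
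$$u(A)=\varphi_\YY\Bigl(\bigvee_{s\in A}p_s\Bigr),\qquad v(A)=X\vee\bigvee_{s\in A}p'_s.$$
The index in the definition of $\varphi_\YY(F)$ is always at least $d$, and it is at least $d+1$ if $F$ has an atom in common with $X$. Therefore $X<v(A)\le u(A)$. Since $\rk u(A)\le|A|+d$, both $u$ and $v$ are order-preserving maps $\mathcal B_k\to\mathcal P$.

Comparable order-preserving maps are homotopic \cite[1.3]{Quillen}. The images $\varphi_\YY(c(I))$ and $c_X(I^X)$ of the fundamental cycle are thus homologous in $\mathcal P$. The order complex of $\mathcal P$ has dimension $k-1$, so they are equal.
\end{proof}

\begin{prop}\label{prop:inj}
Let $k\ge1$ and $k+d\le r-1$. Some rational linear combination of the maps $\varphi_\YY$ is injective on $Z_{[k]}$.
\end{prop}

\begin{proof}
On flats of rank at most $k$, the map $\varphi_\YY$ only involves flats of rank at most $k+d$. After truncating $L$ we may therefore assume that $r=k+d+1$.

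Fix an atom $g$. For each flat $X$ of rank $d$ with $g\not\le X$, choose a complete flag $\YY(X)$ containing $X$ and $X\vee g$, and put
$$\Phi=\sum_{\rk X=d,\ g\not\le X}\mu(X)\,\varphi_{\YY(X)}.$$
Let $D$ be the invertible operator on $V_{\{d+1,\dots,r-1\}}$ that multiplies a flag with lowest flat $Y$ by $\mu(Y)$. We will show that
\begin{equation}\label{eq:PhiR}
\Phi(z)=(-1)^kDR(z)\qquad\text{for all }z\in Z_{[k]}.
\end{equation}
The proposition then follows from Corollary \ref{cor:radon}.

By Lemma \ref{lem:cycles} we may take $z=c(I)$ with $I=(p_0,\dots,p_k)$. Fix a flat $Y$ of rank $d+1$, and write $[y]_Y$ for the part of a vector $y$ supported on flags with lowest flat $Y$. For a sequence $J=(q_1,\dots,q_k)$ of atoms with $Y\vee q_1\vee\dots\vee q_k=\bo$, set
$$b(J)=\sum_{\pi}\sgn(\pi)\,\bigl(Y,\ Y\vee q_{\pi(1)},\ \dots,\ Y\vee q_{\pi(1)}\vee\dots\vee q_{\pi(k-1)}\bigr),$$
and set $b(J)=0$ for all other sequences of $k$ atoms. The function $b$ is alternating, and it vanishes when some entry of $J$ is below $Y$. Write $I_s$ for $I$ with the entry $p_s$ deleted, and define
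$$\rho(I)=\sum_{s\,:\ p_s\le Y}(-1)^s\,b(I_s).$$
Note that $\rho(I)=0$ unless exactly one entry of $I$ is below $Y$.

We first compute the right-hand side of \eqref{eq:PhiR}. Grouping the terms of $c(I)$ according to $\pi(k)$ gives
$$[R\,c(I)]_Y=(-1)^k\sum_{s=0}^k(-1)^s\,b(I_s).$$
If some entry of $I$ is below $Y$, the nonzero terms all have $p_s\le Y$, so the sum equals $\rho(I)$. If no entry is below $Y$, the sum is zero. This is clear for $k=1$. For $k\ge2$, Lemma \ref{lem:cycles}(2) shows that $b(I_s)$ is $c_Y(I_s)$ with $Y$ placed in front of each flag. The sum is then a signed sum over the orderings of $I$, and its terms cancel on swapping the last two entries. In all cases
\begin{equation}\label{eq:Rpart}
[R\,c(I)]_Y=(-1)^k\rho(I).
\end{equation}

Now let $X\lessdot Y$ with $g\not\le X$. We have $[c_X(I^X)]_Y=\rho(I^X)$. Indeed, if the join of $X$ and the entries of $I^X$ is $\bo$, this is seen by grouping terms according to $\pi(0)$. If the join is not $\bo$, the left-hand side vanishes by Lemma \ref{lem:cycles}(2). The right-hand side vanishes too, since $p'_s\le Y$ implies $Y=X\vee p'_s$. By Lemma \ref{lem:image} and \eqref{eq:Rpart}, it remains to prove that
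\begin{equation}\label{eq:goal}
\sum_{X\lessdot Y,\ g\not\le X}\mu(X)\,\rho(I^X)=\mu(Y)\,\rho(I).
\end{equation}

Suppose first that $g\le Y$. Passing from $I$ to $I^X$ only exchanges entries below $Y$ for other entries below $Y$. Hence $\rho(I^X)=\rho(I)$, and \eqref{eq:goal} follows from \eqref{eq:weisner} with $p=g$.

Suppose now that $g\not\le Y$, so that the sum runs over all $X\lessdot Y$. Let $A=\{s: p_s\le Y\}$. A term can be nonzero only if exactly one $s\in A$ has $p_s\not\le X$, and the other entries indexed by $A$ then become $g$. We distinguish cases by the size of $A$.

\begin{itemize}
\item If $A=\emptyset$, both sides of \eqref{eq:goal} vanish.
\item If $A=\{s\}$, then $I^X=I$ whenever $p_s\not\le X$, and \eqref{eq:goal} follows from \eqref{eq:weisner} with $p=p_s$.
\item If $A=\{s,t\}$ with $s<t$, let $J$ be $I_s$ with $p_t$ replaced by $g$. When $p_s\not\le X$ and $p_t\le X$, we get $\rho(I^X)=(-1)^sb(J)$. When $p_s\le X$ and $p_t\not\le X$, moving $g$ past $t-s-1$ entries gives $\rho(I^X)=-(-1)^sb(J)$. The left-hand side of \eqref{eq:goal} is therefore
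$$(-1)^s\,b(J)\Bigl(\sum_{X\lessdot Y,\ p_s\not\le X}\mu(X)-\sum_{X\lessdot Y,\ p_t\not\le X}\mu(X)\Bigr).$$
This is zero by \eqref{eq:weisner}, and $\rho(I)=0$ as well.
\item If $|A|\ge3$, then $g$ is repeated in every term that could be nonzero, and both sides vanish.
\end{itemize}
This proves \eqref{eq:goal}, and hence \eqref{eq:PhiR}.
\end{proof}

The map $\Phi$ takes cycles to cycles, while $D$ and $R$ involve no choices. Equation \eqref{eq:PhiR} thus has the following consequence.

\begin{cor}\label{cor:dual}
For $1\le k\le r-2$, the map $DR$ restricts to an injection $Z_{[k]}\to Z_{\{r-k,\dots,r-1\}}$ that commutes with all automorphisms of $L$.
\end{cor}

\subsection{Moving a run of ranks}
The next proposition is a family of inequalities in its own right.

\begin{prop}\label{prop:shift}
Let $S\subseteq[r-1]$, and let $a=\max S$, with $a=0$ if $S$ is empty. Let $k,d\ge1$ satisfy $a+k+d\le r-1$, and put $U=\{a+1,\dots,a+k\}$. Then
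$$h_{S\cup U}\le h_{S\cup(U+d)}.$$
\end{prop}

\begin{proof}
For a rational vector $\lambda$ indexed by the complete flags of $L$, consider
$$\Phi_\lambda=\sum_\YY\lambda_\YY\,\varphi_\YY\colon V_U\to V_{U+d}.$$
For a flat $G$ of rank $a$, let $Z^G\subseteq Z_U$ be the space of cycles supported on flats above $G$. This is the space $Z_{[k]}$ of the geometric lattice $[G,\bo]$. If $\YY$ contains $G$, then on flats above $G$ the map $\varphi_\YY$ agrees with the map defined by the part of $\YY$ in $[G,\bo]$. By Proposition \ref{prop:inj}, there is some $\lambda$ for which $\Phi_\lambda$ is injective on $Z^G$.

Injectivity on $Z^G$ is a Zariski open condition on $\lambda$, and there are finitely many flats $G$. We can therefore fix one $\lambda$ such that $\Phi_\lambda$ is injective on every $Z^G$.

Write a flag of type $S\cup U$ as $(\FF,\UU)$, with $\FF$ of type $S$ and $\UU$ of type $U$, and define
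$$\Psi(\FF,\UU)=(\FF,\Phi_\lambda\,\UU).$$
Since $\varphi_\YY(F)\ge F$, this is a linear map $V_{S\cup U}\to V_{S\cup(U+d)}$. It commutes with $\partial_t$ for $t\in S$, because $\Phi_\lambda$ does not depend on $\FF$. For $t\in U$ it satisfies $\partial_{t+d}\Psi=\Psi\partial_t$. Hence $\Psi$ takes cycles to cycles.

Every $z\in Z_{S\cup U}$ can be written as $\sum_\FF(\FF,z_\FF)$. Here $z_\FF\in Z^G$, where $G$ is the top flat of $\FF$, or $G=\bz$ if $S$ is empty. If $\Psi z=0$, then $\Phi_\lambda z_\FF=0$ for all $\FF$, and so $z=0$. Thus $Z_{S\cup U}$ injects into $Z_{S\cup(U+d)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Write $T=\{t_1<\dots<t_j\}$ and $t_0=0$. For $0\le i\le j$ put
$$T_i=\{t_1,\dots,t_i\}\cup\{t_i+1,\dots,t_i+j-i\},$$
so that $T_0=[j]$ and $T_j=T$. Let $i<j$ and $d=t_{i+1}-t_i-1$. If $d=0$, then $T_i=T_{i+1}$. Otherwise we apply Proposition \ref{prop:shift} with $S=\{t_1,\dots,t_i\}$ and $k=j-i$. This is allowed because $t_i+k+d\le t_j\le r-1$, and it gives $h_{T_i}\le h_{T_{i+1}}$. Chaining these steps yields $h_{[j]}\le h_T$.

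If $L$ is modular, its order dual is also a geometric lattice. The inequality for the dual reads $h_{\{r-j,\dots,r-1\}}(L)\le h_{[j]}(L)$, which gives the statement on equality.
\end{proof}

\section{Beta invariants of upper and lower intervals}\label{sec:beta}

We now turn to the polynomials $\tau(N;x)$. If $N$ is the lattice of flats of a loopless matroid with Tutte polynomial $T(x,y)$, then $x\,\tau(N;x)=T(x,0)$.

\begin{thm}\label{thm:beta}
Let $L$ be a geometric lattice of rank $r$, let $1\le k\le r-1$ and let $0\le x\le1$. Then
\begin{equation}\label{eq:beta}
\sum_{\rk F=k}\tau([\bz,F];x)\ \le\sum_{\rk G=r-k}\tau([G,\bo];x).
\end{equation}
Equality holds if $L$ is modular. If $x>0$ and $k\le r-2$, it holds only if $L$ is modular.
\end{thm}

Our plan is to distribute $\tau(N;x)$ over the complete flags of $N$ so that the share of a flag can only grow when $N$ is embedded in a larger lattice. We obtain the shares by averaging deletion and contraction over all orders of the atoms, as in the definition of the Shapley value \cite{Shapley}.

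\subsection{Local contributions}
Fix $x\in[0,1]$. For a set $A$ of atoms, let $\langle A\rangle$ be the geometric lattice formed by the joins of subsets of $A$. For an atom $p\notin A$, write $p\vee A=\{p\vee q:q\in A\}$, which is a set of atoms of $[p,\bo]$.

\begin{defi}
Let $N$ be a geometric lattice of rank $n\ge1$, let $A$ be a set of atoms of $N$, and let $\CC$ be a complete flag of $N$. The \textbf{weight} $w_N(A,\CC)$ is $0$ if $C_1\notin A$. If $C_1\in A$, it is $1$ when $n=1$, and for $n\ge2$ it is the expected value
$$w_N(A,\CC)=\mathbb E\Bigl[\varepsilon(B)\;w_{[C_1,\bo]}\bigl(C_1\vee B,\ (C_1,\dots,C_n)\bigr)\Bigr].$$
Here $B$ is the set of elements preceding $C_1$ in a uniformly random order of $A$. The factor $\varepsilon(B)$ is $1$ if $\bigvee B=\bo$, and $x$ otherwise. When $A$ consists of all atoms of $N$ we write $w_N(\CC)$.
\end{defi}

\begin{lemma}\label{lem:weights}
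The weights are nonnegative and have the following properties.
\begin{enumerate}
\item The sum $\sum_\CC w_N(A,\CC)$ equals $\tau(\langle A\rangle;x)$ if $\bigvee A=\bo$, and $0$ otherwise.
\item If $\iota\colon N\to N'$ is an embedding, then $w_N(\CC)\le w_{N'}(\iota\,\CC)$.
\item If $x>0$, then $w_N(\CC)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $n$, the case $n=1$ being clear.

For (1), fix an order $p_1,\dots,p_m$ of $A$ and put $B_i=\{p_1,\dots,p_{i-1}\}$. By induction, this order contributes
\begin{equation}\label{eq:order}
\sum_{i\,:\ p_1\vee\dots\vee p_i=\bo}\varepsilon(B_i)\,\tau(\langle p_i\vee B_i\rangle;x)
\end{equation}
to the expected value of the sum over all $\CC$. The sum \eqref{eq:order} is empty if $\bigvee A\ne\bo$. Otherwise, let $s$ be the first index occurring in it. Then $p_s$ is a coloop of the matroid on $\{p_1,\dots,p_s\}$, which gives
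$$\tau(\langle B_s\cup\{p_s\}\rangle;x)=x\,\tau(\langle p_s\vee B_s\rangle;x).$$
For $i>s$ the element $p_i$ is not a coloop, and deletion and contraction give
$$\tau(\langle B_i\cup\{p_i\}\rangle;x)=\tau(\langle B_i\rangle;x)+\tau(\langle p_i\vee B_i\rangle;x).$$
Adding these equations shows that \eqref{eq:order} equals $\tau(\langle A\rangle;x)$ for every order.

For (2), note that the definition of the weights only involves joins. Hence $w_N(A,\CC)=w_{N'}(\iota A,\iota\,\CC)$, and it is enough to see that the weight is increasing in $A$. Let $C_1\in A\subseteq A'$. A uniformly random order of $A'$ restricts to a uniformly random order of $A$, and the resulting sets satisfy $B\subseteq B'$. We have $\varepsilon(B)\le\varepsilon(B')$ because $x\le1$, and the other factor is increasing by induction.

For (3), consider the orders in which $C_1$ comes last. For these, $C_1\vee B$ is the set of all atoms of $[C_1,\bo]$, and induction applies.
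\end{proof}

\subsection{Proof of the inequality}
For the equality case we need one more lemma. Call a pair of flats $(A,B)$ a \textbf{gap} if
$$A\vee B=\bo,\qquad A\wedge B=\bz,\qquad \rk A+\rk B=r+1.$$

\begin{lemma}\label{lem:gap}
If $L$ is not modular, then for every $a$ with $2\le a\le r-1$ there is a gap $(A,B)$ with $\rk A=a$.
\end{lemma}

\begin{proof}
For $a=2$ this is the criterion for modularity recalled in the preliminaries. Let $(A,B)$ be a gap with $\rk B\ge3$. For an atom $q\le B$, submodularity shows that $D_q=(A\vee q)\wedge B$ has rank $1$ or $2$. It suffices to find $q$ and $B'\lessdot B$ with $B'\wedge D_q=\bz$, since $(A\vee q,B')$ is then a gap. This is possible if some $D_q$ has rank $1$.

Assume that every $D_q$ has rank $2$, and choose atoms $q,q'\le B$ with $q'\not\le D_q$. Then $(A\vee q)\wedge(A\vee q')=A$, so $D_q\wedge D_{q'}=\bz$. The flat $\Pi=D_q\vee D_{q'}$ lies below $(A\vee q\vee q')\wedge B$, which has rank at most $3$ by submodularity. Hence $\rk\Pi=3$. Let $B'$ be the join of $D_{q'}$ with a flat complementary to $\Pi$ in $[\bz,B]$. Then $B'\lessdot B$ and $B'\wedge\Pi=D_{q'}$, so $B'\wedge D_q=\bz$.
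\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:beta}]
Let $e(N)$ denote the number of complete flags of $N$. For a complete flag $\CC$ of $L$, put
$$u(\CC)=\frac{w_{[\bz,C_k]}(C_0,\dots,C_k)}{e([C_k,\bo])},\qquad
v(\CC)=\frac{w_{[C_{r-k},\bo]}(C_{r-k},\dots,C_r)}{e([\bz,C_{r-k}])}.$$
By Lemma \ref{lem:weights}(1), the left and right sides of \eqref{eq:beta} are $\sum_\CC u(\CC)$ and $\sum_\CC v(\CC)$.

Let $(\CC,\CC')$ be $k$-crossing, and put $F=C_k$ and $G=C'_{r-k}$. The embedding $[\bz,F]\to[G,\bo]$ of \eqref{eq:embed} carries $(C_0,\dots,C_k)$ to $(C'_{r-k},\dots,C'_r)$. By Lemma \ref{lem:weights}(2), the numerator of $u(\CC)$ is at most that of $v(\CC')$. The embedding $[\bz,G]\to[F,\bo]$ gives $e([\bz,G])\le e([F,\bo])$. Therefore $u(\CC)\le v(\CC')$. Using the doubly stochastic matrix $P$ of Proposition \ref{prop:crossing}, we obtain
\begin{equation}\label{eq:coupling}
\sum_{\CC'}v(\CC')-\sum_\CC u(\CC)=\sum_{\CC,\CC'}P(\CC',\CC)\bigl(v(\CC')-u(\CC)\bigr)\ge0.
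\end{equation}

If $L$ is modular, both embeddings are isomorphisms, and every term on the right of \eqref{eq:coupling} vanishes.

Conversely, assume that equality holds with $x>0$ and $k\le r-2$. By Lemma \ref{lem:weights}(3) we get $e([\bz,G])=e([F,\bo])$ for all complementary flats $F$ and $G$ with $\rk F=k$. So $[\bz,G]\to[F,\bo]$ is always onto. If $L$ were not modular, Lemma \ref{lem:gap} would provide a gap $(A,G)$ with $\rk A=k+1$. Since $A\vee G=\bo$, there is a flat $F\lessdot A$ complementary to $G$. By surjectivity, $A=F\vee p$ for an atom $p\le G$. This contradicts $A\wedge G=\bz$.
\end{proof}

\subsection{Weights of CSM cycles}
Let $M$ be a loopless matroid with lattice of flats $L$. The cycle $\csm_m(M)$ of \cite{LRS} gives the cone of a chain $\bz=F_0<F_1<\dots<F_{m+1}=\bo$ the weight
$$(-1)^{r-1-m}\prod_{i=0}^m\beta([F_i,F_{i+1}]).$$
Fix $k$ with $2\le k\le r-1$. For $0\le a\le r-k$, let $B_a$ be the sum of the absolute weights of $\csm_{r-k}(M)$ on the chains that omit exactly the ranks $a+1,\dots,a+k-1$.

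\begin{cor}\label{cor:csm}
We have $B_0\le B_1\le\dots\le B_{r-k}$.
\end{cor}

\begin{proof}
Intervals of length one have beta invariant $1$. Group the chains counted by $B_a$ and by $B_{a+1}$ according to their flats of rank at most $a$ and of rank at least $a+k+1$. Each group determines an interval of length $k+1$. Its contributions to $B_a$ and $B_{a+1}$ are the two sides of \eqref{eq:beta} for this interval, with $x=0$.
\end{proof}

We finish with an example of both theorems and a question.

\begin{exa}
The binary affine geometry $AG(3,2)$ has rank $4$, with $8$ points, $28$ lines and $14$ planes. Here $f_{\{1,2\}}=f_{\{1,3\}}=56$ and $f_{\{2,3\}}=84$, so that
$$h_{\{1,2\}}=21,\qquad h_{\{1,3\}}=35,\qquad h_{\{2,3\}}=43.$$
Each plane is a copy of $U_{3,4}$, with $\tau=x^2+x+1$. The interval above each point is a Fano plane, with $\tau=x^2+4x+3$. For $k=3$, Theorem \ref{thm:beta} reads
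$$14\,(x^2+x+1)\le8\,(x^2+4x+3)\qquad\text{for }0\le x\le1.$$
This fails for large $x$, so some restriction on $x$ is needed.
\end{exa}

\begin{ques}\label{q:window}
Let $S\subseteq[r-1]$ be a set of consecutive ranks with $\min S+\max S\le r$. Is $h_S\le h_{\{r-s\,:\,s\in S\}}$ for every geometric lattice of rank $r$?
\end{ques}

The answer is yes for $|S|=1$ by \cite{BHMPW}, and for $\min S=1$ by Theorem \ref{thm:min}.

\end{document}
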